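\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Validity and failure of the continuum limit for nematic alignment of self-propelled particles}
\author{Claude}
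\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hydrodynamic limit of the kinetic model of nematic alignment of Degond, Manhart and Yu, so far known only formally, is studied rigorously. Below a fixed noise level, kinetic solutions are shown to exist and to converge as long as the macroscopic solution is smooth. The rate $\e$ is obtained and is optimal. The data need not be close to equilibrium: smooth compatible data with nematic order parameter at least $1/2$ are allowed. At large noise the limit is proven to fail, even for spatially homogeneous data exponentially close to an equilibrium. For arbitrary noise, an explicit spectral criterion decides between convergence and failure, except in marginal cases.
\end{abstract}

\section{Introduction}

Elongated agents, such as gliding bacteria, tend to become parallel or anti-parallel when they meet. This rule is called nematic alignment. When it replaces the polar rule of the Vicsek model \cite{Vicsek}, new collective patterns appear \cite{Ginelli}. Such patterns are more easily studied with continuum equations, and one would like to know when these equations are faithful to the underlying dynamics.

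Alignment does not conserve momentum. Degond and Motsch \cite{DM} overcame this obstacle with generalized collision invariants (GCI) and obtained the Self-Organized Hydrodynamic (SOH) model. With the same tool, Degond, Manhart and Yu \cite[Theorem 4.1]{DMY} derived a nematic SOH model for two densities and one mean direction. Their theorem is formal, since existence and convergence of the kinetic solutions are assumed, and they leave its justification open. The later age-structured model \cite{DMY2} and the diffusive limit of a related model \cite{DMA} are also derived formally. The closest rigorous work concerns polar alignment. Jiang, Xiong and Zhang \cite{JXZ} treat prepared data, within the class of solutions whose current equals that of the limit, and Jiang, Luo and Zhang \cite{JLZ} treat the coupling with a fluid. There the angular diffusion is uniformly elliptic and the equilibria are positive. In the nematic model the diffusion degenerates, the drift jumps and the equilibria vanish, all on a surface which depends on the solution.

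The natural conjecture is that the limit of \cite{DMY} holds at every noise level $D=1/\kappa$. We prove it for small noise and disprove it for large noise.
\begin{itemize}
\item For $\kappa\ge\kappa_1$, the limit holds with optimal rate for every smooth macroscopic solution with positive densities, of any size, and for a large class of unprepared data (Corollary \ref{cor:small}).
\item For $\kappa\le\kappa_0$, the equilibria are unstable for the alignment operator itself, and the limit fails (Theorem \ref{thm:fail}).
\item For every $\kappa$, strict linear stability implies convergence (Theorem \ref{thm:main}), and a growing mode implies failure (Theorem \ref{thm:fail}).
\end{itemize}
Here $\kappa_0$ and $\kappa_1$ are positive absolute constants, which we do not compute.

Several tools are classical. We use Hilbert expansions with initial layers, as in \cite{Caflisch,Yong}, and a low frequency stability condition of the type introduced by Majda and Pego \cite{MP}. High norms are controlled by a damping estimate, in the spirit of \cite{MZ}, combined with velocity averaging \cite{DL}. Nonlinear instability is obtained by Grenier's method \cite{Grenier}.

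Section \ref{sec:model} recalls the kinetic model and replaces it by a system with smooth coefficients. Section \ref{sec:op} examines the alignment operator and the stability of its equilibria. The limit theorems are stated in Section \ref{sec:limit}. Their proofs follow the conclusion, in the Appendix (Section \ref{sec:app}).

\section{Kinetic Model}\label{sec:model}

\subsection{The perturbation problem}

Let $\T=\R/2\pi\mathbb Z$, $v(\theta)=(\cos\theta,\sin\theta)$ and $D=1/\kappa>0$. For $x\in\T^2$ and $\theta\in\T$, the model of \cite{DMY} is
\begin{gather}
\e\big(\partial_tf+v(\theta)\cdot\nabla f\big)=\partial_\theta\Big[\mathrm{Sign}\big(\cos(\theta-\bar\theta_f)\big)\sin(\theta-\bar\theta_f)f+D\cos^2(\theta-\bar\theta_f)\partial_\theta f\Big],\label{K}\\
v(2\bar\theta_f)=\frac{j_f}{|j_f|},\qquad j_f=\int_\T v(2\theta)f\,d\theta.\nonumber
\end{gather}
Let $I=(-\pi/2,\pi/2)$. Let $M$ be the probability density on $\T$ which is proportional to $e^{-\kappa/\cos\phi}$ on $I$ and vanishes elsewhere. We write $\av h=\int_IhM\,d\phi$, and a prime denotes $\partial_\phi$. The local equilibria are the functions
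\begin{equation}\label{equi}
\bar f=\rho_+M(\theta-\bar\theta)+\rho_-M(\theta-\bar\theta-\pi),\qquad\rho_\pm\ge0.
\end{equation}

\begin{definition}
A function $0\le f\in C^\infty(\T^2\times\T)$ is admissible if $j_f$ does not vanish, $\bar\theta_f$ has a smooth representative $\vartheta:\T^2\to\T$, and $f$ vanishes to infinite order on $\{\cos(\theta-\vartheta)=0\}$. An admissible solution is a smooth solution which is admissible at all times.
\end{definition}

The vanishing condition is necessary for the right-hand side of \eqref{K} to be smooth. A representative $\vartheta$ always exists after doubling the spatial periods.

\subsection{Splitting into two groups}

An admissible function can be written $f(\theta)=f_+(\theta)+f_-(\theta-\pi)$, with $f_\pm$ smooth and supported in $\{\cos(\theta-\vartheta)\ge0\}$. Then \eqref{K} becomes
\begin{equation}\label{S}
\e\big(\partial_t\pm v(\theta)\cdot\nabla\big)f_\pm=Q_\vartheta f_\pm:=\partial_\theta\big[\sin(\theta-\vartheta)f_\pm+D\cos^2(\theta-\vartheta)\partial_\theta f_\pm\big],
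\end{equation}
where $\vartheta$ is a continuous representative of $\bar\theta_{f_++f_-}$. We study \eqref{S} on the whole circle, without conditions on signs or supports. These are recovered as follows.

\begin{lemma}\label{lem:supp}
Consider a smooth solution of \eqref{S} with $\e(|\partial_t\vartheta|+|\nabla\vartheta|)\le1$. The $L^1$ norm of the negative part of $f_\pm$ is nonincreasing. If $f_\pm\ge0$, its mass in $\{\cos(\theta-\vartheta)<0\}$ is nonincreasing. In particular, admissible data yield an admissible solution of \eqref{K}.
\end{lemma}

\begin{proof}
The first claim is the usual $L^1$ estimate for a linear Fokker--Planck equation. The time derivative of the mass in the second claim is
\[
\frac1\e\int_{\T^2}\Big[\big(\sin(\theta-\vartheta)+\e(\partial_t\pm v\cdot\nabla)\vartheta\big)f_\pm\Big]_{\theta=\vartheta+\pi/2}^{\theta=\vartheta+3\pi/2}dx\le0.\qedhere
\]
\end{proof}

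Set $Q=Q_0$, $s(\phi)=\sin2\phi$ and $\cD_\pm=\partial_t\pm v(\phi+\vartheta)\cdot\nabla$. In terms of $F_\pm(\phi)=f_\pm(\phi+\vartheta)$, System \eqref{S} reads
\begin{equation}\label{Mov}
\e\big(\cD_\pm F_\pm-(\cD_\pm\vartheta)F_\pm'\big)=QF_\pm,\qquad\sum_\pm\int_\T sF_\pm\,d\phi=0,
\end{equation}
together with $|j_f|=\sum_\pm\int\cos2\phi\,F_\pm\,d\phi>0$.

\section{Properties of the alignment operator}\label{sec:op}

\subsection{Functional setting}

We use two standard results. The first is H\"ormander's theorem \cite{Hormander}. If real smooth vector fields $X_0,X_1$ and their brackets span the tangent space everywhere, and $c$ is smooth, then $X_1^2+X_0+c$ is hypoelliptic. The second concerns $C_0$ semigroups which are compact for positive times \cite{EN}. This class is stable under bounded perturbations of the generator. In it, the resolvent is compact and the growth bound equals the spectral bound.

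In this section $T=\lambda+i\xi\cdot v(\phi)$, with $\lambda\in\mathbb C$ and $\xi\in\R^2$.

\begin{lemma}\label{lem:Q}
(i) $Q$ generates a semigroup on $L^2(\T)$ which is compact for positive times. The operators $T-Q$ and $T-Q^*$ are hypoelliptic.

(ii) The kernel of $Q$ is spanned by $M$, and $Q$ is invertible on functions of zero integral.

(iii) If $\Re\lambda\ge0$ and $(\lambda,\xi)\ne0$, then $T-Q$ is invertible.
\end{lemma}

\begin{proof}
(i) We have $Q=D(\cos\phi\,\partial_\phi)^2+(1-D\cos\phi)\sin\phi\,\partial_\phi+\cos\phi$. Where $\cos\phi=0$, the bracket of the two vector fields is $\pm\partial_\phi$. So H\"ormander's theorem applies to $T-Q$, $T-Q^*$ and $\partial_t-Q$. For smooth real $u$ we have $\int uQu\le\frac12\int u^2$. The kernel of $1-Q^*$ consists of smooth functions and is therefore trivial. By the Lumer--Phillips theorem, the closure of $Q$ is a generator. For $t>0$, $e^{tQ}$ maps $L^2$ into $C^\infty$, so it is compact.

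(ii), (iii) Let $(T-Q)u=0$ with $\Re\lambda\ge0$ and $u\neq0$. Kato's inequality gives $Q|u|\ge0$. Since $Q|u|$ has zero integral, it vanishes. Hence $|u|$ is smooth and the flux $\sin\phi\,|u|+D\cos^2\phi\,|u|'$ is constant. The flux is nonnegative at $\pi/2$ and nonpositive at $-\pi/2$, so it is zero. As $e^{-\kappa/\cos\phi}$ is unbounded outside $I$, we get $u=CMe^{i\psi}$ with $\psi$ real. Dividing the equation by $u$ on $I$ and taking the real part gives $\Re\lambda+D\cos^2\phi\,\psi'^2=0$. So $\psi$ is constant, and then $T=0$. The Fredholm alternative concludes.
\end{proof}

On $I$ we also use the symmetric operator of \cite{DMY} and its bilinear form,
\[
\Lambda h=-\frac{Q(Mh)}M=-Q^*h=-\frac DM\big(M\cos^2\phi\,h'\big)',\qquad\cE(h_1,h_2)=D\av{\cos^2\phi\,h_1'h_2'}.
\]
In this section $\|h\|^2=\av{|h|^2}$ and $\cE(h)=\cE(\bar h,h)$, and $V$ is the space with norm $\|h\|_V^2=\|h\|^2+\cE(h)$. Define $z\in\R$ by $\tan\phi=\sinh(z/\sqrt\kappa)$. Then $\cE(h)=\|\partial_zh\|^2$, and $M\,d\phi$ is proportional to $e^{-\Phi}dz$, where
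\[
\Phi(z)=\kappa\big(\cosh(z/\sqrt\kappa)-1\big)+\log\cosh(z/\sqrt\kappa),\qquad\partial_z^2\Phi\ge1.
\]
It follows that
\begin{equation}\label{Poin}
\|h-\av h\|^2\le\cE(h),\qquad\|zh\|\le2\|h\|_V.
\end{equation}
The first bound is the Brascamp--Lieb inequality \cite{BL}. The second follows from $z^2\le z\partial_z\Phi$ and an integration by parts.

We write $\Lambda^{-1}\psi$ for the solution $h\in V$ of $\Lambda h=\psi-\av\psi$ with $\av h=0$. For $T$ as in Lemma \ref{lem:Q}(iii), $T+\Lambda:V\to V'$ is injective and is a rank one perturbation of a coercive operator. Hence it is invertible. By the uniqueness statements of Lemma \ref{lem:Q},
\[
M(T+\Lambda)^{-1}\psi=(T-Q)^{-1}(M\psi),\qquad M\Lambda^{-1}\psi=-Q^{-1}\big(M(\psi-\av\psi)\big).
\]

\subsection{Generalized Collision Invariants}

Let $w=-M'/M=\kappa\sin\phi/\cos^2\phi$, so that $\av{wh}=\av{h'}$ and $\av{sw}=2\av{\cos2\phi}>0$. By Lemma \ref{lem:Q}, for $c_0>0$ there is an odd $g\in C^\infty(\T)$ with $Q^*g=-c_0s$. On $I$ we have
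\begin{equation}\label{gprime}
DM\cos^2\phi\;g'=c_0\int_\phi^{\pi/2}sM>0,
\end{equation}
so there $g$ is a negative multiple of the GCI of \cite{DMY}. We fix $c_0$ by
\begin{equation}\label{norm}
\av{g\sin\phi}=\av{w\sin\phi}.
\end{equation}
For $W=(r_+,r_-,\alpha)\in\R^3$, set $W^w_\pm=r_\pm+\alpha w$ and $W^g_\pm=r_\pm+\alpha g$. Then
\begin{equation}\label{GCI}
\sum_\pm\int W^g_\pm\,QF_\pm=-c_0\alpha\sum_\pm\int sF_\pm .
\end{equation}
Let $\rho_\pm>0$ and $\rho=\rho_++\rho_-$. For $\zeta=(\omega,\xi)\in\R^3$ and $a_\pm=\omega\pm\xi\cdot v(\phi)$, define a matrix $\sA$ and a quadratic form $\sB$ by
\[
\tilde W\cdot\sA(\zeta)W=\sum_\pm\rho_\pm\av{\tilde W^g_\pm\,a_\pm W^w_\pm},\qquad
\sB(\zeta;W)=\sum_\pm\rho_\pm\av{a_\pm W^g_\pm\,\Lambda^{-1}(a_\pm W^w_\pm)}.
\]
By \eqref{norm} and parity, $\sA(\zeta)$ is symmetric. Moreover $\sA_0:=\sA(1,0)=\mathrm{diag}(\rho_+,\rho_-,\rho\av{gw})$ is positive definite. We write $\sA(\partial)W$ and $\sB(\partial;W)$ when $a_\pm$ is replaced by $\cD_\pm$ with $\vartheta=\bar\theta$.

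\subsection{Stability of the equilibria}

We call a pair $(\rho_+,\rho_-)\in(0,\infty)^2$ a state. The linearization of the right-hand side of \eqref{S} at $f_\pm=\rho_\pm M$, $\vartheta=0$ is
\[
(Ku)_\pm=Q\big(u_\pm+\ell(u)\rho_\pm M'\big),\qquad\ell(u)=\frac1{\rho\av{sw}}\sum_\pm\int su_\pm .
\]
Here $\ell(u)$ is the variation of $\vartheta$, and $\ell(\rho_\pm M')=-1$. We say that $(\lambda,\xi)$ is a mode if $(\lambda\pm i\xi\cdot v)u_\pm=(Ku)_\pm$ has a nonzero solution.

\begin{definition}
A state is unstable if it has a mode with $\Re\lambda>0$. It is strictly stable if:

(S1) it has no mode with $\Re\lambda\ge0$ and $(\lambda,\xi)\ne0$;

(S2) $\sB(\zeta;W)>0$ whenever $\zeta\ne0$, $W\ne0$ and $\sA(\zeta)W=0$.
\end{definition}

Let $\Re\lambda\ge0$, $(\lambda,\xi)\neq0$ and $T_\pm=\lambda\pm i\xi\cdot v$. The mode equation is equivalent to $u_\pm=\ell(u)\rho_\pm M\big(w-(T_\pm+\Lambda)^{-1}T_\pm w\big)$. Applying $\ell$, we see that $(\lambda,\xi)$ is a mode if and only if
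\begin{equation}\label{disp}
\rho_+\Delta(\lambda,\xi)+\rho_-\Delta(\lambda,-\xi)=0,\qquad\Delta(\lambda,\xi):=\av{s\,(T+\Lambda)^{-1}(Tw)}.
\end{equation}

\begin{remark}\label{rem:marg}
Condition (S2) says that long waves are damped. For $\xi\neq0$, the three roots $\omega$ of $\det\sA(\omega,\xi)$ are simple. Indeed, if $\xi_2\ne0$, the matrix is irreducible tridiagonal in the order $(r_+,\alpha,r_-)$. If $\xi_2=0$, it is diagonal, and $0<\av{gw\cos\phi}<\av{gw}\av{\cos\phi}$ by Chebyshev's inequality. The eigenvalue $0$ of $K$ is semisimple, with eigenvectors $\rho_\pm MW_\pm^w$ and adjoint eigenvectors $W^g_\pm$. Second order perturbation theory thus gives modes $(\lambda,\delta\xi)$ with
\[
\lambda=i\omega\delta-\delta^2\,\frac{\sB(\zeta;W)}{W\cdot\sA_0W}+O(\delta^3),\qquad\sA(\zeta)W=0.
\]
So a state which is neither unstable nor strictly stable is marginal. It has a neutral mode $(\lambda,\xi)\ne0$, or one of these damping coefficients vanishes.
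\end{remark}

\begin{proposition}\label{prop:stable}
If $\kappa$ is large enough, all states are strictly stable.
\end{proposition}

\begin{proof}
Constants are independent of $\kappa$, and $o(1)$ refers to $\kappa\to\infty$. Put $\hat w=w/\sqrt\kappa$, $\hat g=g/\sqrt\kappa$ and $\hat s=\sqrt\kappa s/2$. The functions $\hat w$, $\Lambda\hat w$, $\hat s$ and $\sqrt\kappa\sin\phi$ tend to $z$, and $2\kappa(1-\cos\phi)$ tends to $z^2$. Their $z$-derivatives converge too, and all are dominated by $Ce^{C|z|}$. Since $z^2/2\le\Phi\to z^2/2$, averages of their products tend to the corresponding Gaussian averages.

By \eqref{Poin}, $\|\hat w-\Lambda^{-1}\hat s\|_V\to0$. The function $\hat g$ is a multiple of $\Lambda^{-1}\hat s$, and by \eqref{norm} the factor tends to $1$. Hence $e=\hat g-\hat w$ satisfies $\|e\|_V=o(1)$.

Expanding $T$ in the basis $1$, $\sqrt\kappa\sin\phi$, $2\kappa(1-\cos\phi)$ shows that $|T|\le C\|T\|(1+z^2)$. Also $\av{Te}=0$ by \eqref{norm} and parity. So \eqref{Poin} gives
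\begin{equation}\label{upper}
\|Th\|_{V'}\le C\|T\|\,\|h\|_V,\qquad|\av{Teh}|\le o(1)\|T\|\,\cE(h)^{1/2}.
\end{equation}
We also have, for scalars $r$ and $\alpha$,
\begin{equation}\label{lower}
\|T\|\,(|r|+|\alpha|)\le C\|T(r+\alpha\hat w)\|_{V'}.
\end{equation}
To see this, let $(r,\alpha)$ and the coefficient vector of $T$ range over unit spheres, and put $\psi=T(r+\alpha\hat w)$. Then $\|\psi\|$ and $\|\psi\|_V$ converge uniformly to Gaussian norms of a product of two nonzero polynomials. Now use $\|\psi\|_{V'}\ge\|\psi\|^2/\|\psi\|_V$.

\emph{Proof of (S1).} Let $\sigma=\Re\lambda\ge0$ and $T\ne0$. Set $h=(T+\Lambda)^{-1}T\hat w$ and $p=\hat w-h$, so that $Tp=\Lambda h$. Then $\Delta$ is a positive multiple of $\cE(\hat g,h)=\cE(\hat w,h)+\cE(e,h)$. Since $\hat w=\bar p+\bar h$,
\[
\Re\cE(\hat w,h)=\sigma\|p\|^2+\cE(h)=:\Gamma.
\]
Apply \eqref{upper} and \eqref{lower} to the identity $T(\hat w-\av h)=\Lambda h+T(h-\av h)$. This gives
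\[
\min(1,\|T\|)\le C\cE(h)^{1/2}.
\]
If $\|T\|\ge1$, then $|\cE(e,h)|\le o(1)\cE(h)^{1/2}\le o(1)\Gamma$. If $\|T\|\le1$, then by \eqref{upper}
\[
|\Re\cE(e,h)|=\big|\sigma\av{e\hat w}-\Re\av{Teh}\big|\le o(1)\big(\sigma+\cE(h)\big).
\]
In this case $\sigma\le1$ and $\frac12\le\|\hat w\|\le\|p\|+\cE(h)^{1/2}$, so $\sigma\le C\Gamma$. In both cases $\Re\cE(\hat g,h)\ge\Gamma/2>0$. Thus $\Re\Delta>0$, and \eqref{disp} has no solution.

\emph{Proof of (S2).} Let $\sA(\zeta)W=0$. Then $\av{a_\pm W_\pm^w}=0$. Set $h_\pm=\Lambda^{-1}(a_\pm W^w_\pm)$ and $\hat\alpha=\sqrt\kappa\alpha$. By \eqref{lower}, $\|a_\pm\|(|r_\pm|+|\hat\alpha|)\le C\cE(h_\pm)^{1/2}$. Hence, by \eqref{upper},
\[
\sB(\zeta;W)=\sum_\pm\rho_\pm\big(\cE(h_\pm)+\hat\alpha\av{a_\pm eh_\pm}\big)\ge(1-o(1))\sum_\pm\rho_\pm\cE(h_\pm)>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:unstable}
There is $\kappa_0>0$ such that, for $\kappa\le\kappa_0$, every state has a mode $(\lambda,0)$ with $\Re\lambda>0$.
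\end{proposition}

\begin{proof}
Let $\kappa\le1/2$ and $\Lambda_0=\kappa\Lambda=-\cos^2\phi\,\partial_\phi^2+(2\cos\phi+\kappa)\sin\phi\,\partial_\phi$. Then $\Delta(\lambda,0)=\kappa\lambda\,G(\kappa\lambda)$, where
\[
G(\nu)=\av{w\,(\nu+\Lambda_0)^{-1}s}=\int_0^\infty e^{-\nu t}\av{w\,e^{-t\Lambda_0}s}\,dt.
\]
We must find a zero of $G$ with $\Re\nu>0$. On odd functions, $\Lambda_0$ acts as an operator on $(0,\pi/2)$ with a Dirichlet condition at $0$. Its semigroup and resolvent preserve positivity there. So the integrand above is nonnegative for real $\nu$, and $|G|\le G(0)$ in the right half-plane.

\emph{Small real $\nu$.} Since $\Lambda_0\tan\phi=w$, we have $G(0)=2\av{\sin^2\phi}$, which tends to $1$ as $\kappa\to0$. As $M$ decreases on $(0,\pi/2)$, \eqref{gprime} shows that $0\le(\Lambda_0^{-1}s)'\le1$. Therefore
\[
-\partial_\nu G(0)=\av{\tan\phi\;\Lambda_0^{-1}s}\le\frac\pi2\av{1/\cos\phi}\le C\log(1/\kappa).
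\]
Jensen's inequality yields $G(\nu)\ge G(0)\kappa^{C\nu}$ for $\nu>0$.

\emph{Large real $\nu$.} We compute $\Lambda_0s=(8\cos^2\phi-2)s+2\kappa\sin\phi\cos2\phi$. On $(0,\pi/2)$ this gives $-2s-2\kappa\sin\phi\le\Lambda_0s\le7s$, and we also have $\Lambda_0\sin\phi\ge0$. By positivity, for $\nu\ge3$,
\[
\frac s{\nu+7}\le(\nu+\Lambda_0)^{-1}s\le s+\kappa\sin\phi\quad\text{on }(0,\pi/2).
\]
Now $\av{sw}=2\kappa\av{\sin^2\phi/\cos\phi}$ and $\av{w\sin\phi}\le1$. Hence $c\kappa/(\nu+7)\le G(\nu)\le C\kappa\log(1/\kappa)$.

Suppose that $G$ has no zero in $\{\Re\nu>0\}$ along a sequence $\kappa\to0$. Then
\[
H_\kappa=\frac{\log\big(G(0)/|G|\big)}{\log(1/\kappa)}
\]
is harmonic and nonnegative there. We have shown that $H_\kappa(\nu)\le C\nu$ for $\nu>0$, and that $H_\kappa(\nu)\to1$ for $\nu\ge3$. By Harnack's inequality, a subsequence converges locally uniformly to a harmonic function $H$. It is real analytic on $(0,\infty)$ and equals $1$ on $[3,\infty)$, so it equals $1$ on $(0,\infty)$. This contradicts $H(\nu)\le C\nu$.
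\end{proof}

\subsection{Relaxation to equilibrium}

On the time scale $\tau=t/\e$, the leading part of \eqref{Mov} is the homogeneous problem
\begin{equation}\label{hom}
\partial_\tau F_\pm=QF_\pm+bF_\pm',\qquad b=\partial_\tau\vartheta=\frac{\sum_\pm\int s\,QF_\pm}{2\sum_\pm\int\cos2\phi\,F_\pm}.
\end{equation}
Here $x$ is a parameter, and the masses $\rho_\pm=\int F_\pm$ are conserved.

\begin{definition}
An admissible datum with $\rho_\pm>0$ is relaxing if the solution of \eqref{hom} is global, $\sup_{\tau,x}|b|<1$, and $F_\pm\to\rho_\pm M$ in $L^2(\T)$ as $\tau\to\infty$, uniformly in $x$.
\end{definition}

\begin{proposition}\label{prop:relax}
Consider an admissible datum such that $(\rho_+,\rho_-)(x)$ is a strictly stable state for every $x$.

(i) If it is relaxing, then $\vartheta(\tau)$ converges to a smooth function $\vartheta_\infty$.

(ii) It is relaxing if $\sup_x\|F_\pm-\rho_\pm M\|_{H^1(\T)}$ is small enough, depending on $\kappa$ and on the range of $(\rho_+,\rho_-)$.

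(iii) If $\kappa$ exceeds an absolute constant, it is relaxing whenever $|j_f|\ge\frac12\int f\,d\theta$ for all $x$.
\end{proposition}

The proof is in Section \ref{app:hom}. We call $(\rho_+,\rho_-,\vartheta_\infty)$ the relaxed value of the datum.

\section{Hydrodynamic Limit}\label{sec:limit}

\subsection{Convergence}

With $v^\perp(\theta)=(-\sin\theta,\cos\theta)$, the nematic SOH model of \cite{DMY} is
\begin{equation}\label{SOH}
\begin{aligned}
&\partial_t\rho_\pm\pm d_1\nabla\cdot\big(\rho_\pm v(\bar\theta)\big)=0,\\
&(\rho_++\rho_-)\partial_t\bar\theta+d_2(\rho_+-\rho_-)\,v(\bar\theta)\cdot\nabla\bar\theta+\mu\,v^\perp(\bar\theta)\cdot\nabla(\rho_+-\rho_-)=0,
\end{aligned}
\end{equation}
where $d_1=\av{\cos\phi}$, $d_2=\av{gw\cos\phi}/\av{gw}$ and $\mu=\av{g\sin\phi}/\av{gw}$. It can be written $\sA(\partial)(\log\rho_+,\log\rho_-,\bar\theta)=0$. So it is symmetric hyperbolic, and smooth data with $\rho_\pm>0$ have a unique local smooth solution.

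\begin{theorem}\label{thm:main}
Let $\kappa>0$. Let $(\rho_+,\rho_-,\bar\theta)$ be a smooth solution of \eqref{SOH} on $[0,T_*]\times\T^2$ whose densities form a strictly stable state at every point. Let $\bar f$ be given by \eqref{equi}. Let $f_{\rm in}$ be a relaxing datum with relaxed value $(\rho_+,\rho_-,\bar\theta)|_{t=0}$. Let $f^\e_{\rm in}$ be admissible, with $f^\e_{\rm in}-f_{\rm in}=O(\e)$ in every $C^k$.

Then, for each $n\ge4$, there are $\e_0,c,C>0$ such that for $\e\le\e_0$, Equation \eqref{K} has a unique admissible solution $f^\e$ on $[0,T_*]$ with datum $f^\e_{\rm in}$, and
\begin{equation}\label{rate}
\|f^\e(t)-\bar f(t)\|_{H^n(\T^2\times\T)}\le C\big(\e+e^{-ct/\e}\big),\qquad0\le t\le T_*.
\end{equation}
The exponential term can be dropped if $f_{\rm in}=\bar f(0)$.

The rate is optimal. If $f^\e_{\rm in}=f_{\rm in}$, $t>0$ and $(\rho_+,\rho_-,\bar\theta)(t,\cdot)$ is not constant, then $(f^\e(t)-\bar f(t))/\e$ has a nonzero limit.
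\end{theorem}

The proof occupies Sections \ref{app:energy}--\ref{app:end}. With Propositions \ref{prop:stable} and \ref{prop:relax}, the theorem gives a statement free of spectral assumptions.

\begin{corollary}\label{cor:small}
There is $\kappa_1$ such that the following holds for $\kappa\ge\kappa_1$. Let $f_{\rm in}$ be admissible with $\rho_\pm>0$. Assume that it is a local equilibrium, or that $|j_{f_{\rm in}}|\ge\frac12\int f_{\rm in}\,d\theta$ everywhere. Then $f_{\rm in}$ is relaxing. The conclusions of Theorem \ref{thm:main} hold on every interval $[0,T_*]$ on which the solution of \eqref{SOH} issued from its relaxed value is smooth.
\end{corollary}

\begin{remark}[Myxobacteria]
Reversals at a smooth rate $\gamma\ge0$, as in \cite[Section 6]{DMY}, add $\e\big(\gamma(\int f_\pm)f_\mp-\gamma(\int f_\mp)f_\pm\big)$ to the right-hand side of \eqref{S}. Estimate \eqref{rate} remains true, with the source $\gamma(\rho_\pm)\rho_\mp-\gamma(\rho_\mp)\rho_\pm$ in the density equations. This justifies \cite[Proposition 6.1]{DMY}. Indeed, Lemma \ref{lem:supp} still holds after summing over the two groups. In Section \ref{app:approx} the new term only adds sources and terms of order zero. In \eqref{H1} and \eqref{H2} it contributes $O(\e\|u\|_n)$, which is allowed.
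\end{remark}

\subsection{Failure of the limit}

\begin{theorem}\label{thm:fail}
Let $(\rho_+,\rho_-)$ be an unstable state, and let $\bar f$ be the constant equilibrium \eqref{equi} with $\bar\theta=0$. There are $\delta,c>0$ and a sequence $\e\to0$ with the following property. For every $t_0>0$, there are admissible solutions $f^\e$ of \eqref{K} on $[0,t_0]$ such that
\[
\|f^\e(0)-\bar f\|_{C^k}=O(e^{-ct_0/\e})\quad\text{for every }k,
\]
while $f^\e(t_0)$ is at $L^1$ distance at least $\delta$ from every local equilibrium. If $\kappa\le\kappa_0$, this applies to all states, and $f^\e$ can be taken independent of $x$.
\end{theorem}

The proof is in Section \ref{app:fail}. These data satisfy every hypothesis of Theorem \ref{thm:main} except stability. The formal computation of \cite{DMY} is not contradicted; what fails is the convergence which it presupposes. Solutions independent of $x$ also solve the kinetic equation with any interaction radius. So for $\kappa\le\kappa_0$ the weakly non-local limit \cite[Theorem 5.3]{DMY} fails in the same way.

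\section{Conclusion}

The nematic SOH model describes the kinetic dynamics up to an error of order $\e$ at strictly stable states, and in particular at all states when the noise is small. At large noise the equilibria on which it is built are unstable. Several questions remain. We have not determined the stable states for $\kappa_0<\kappa<\kappa_1$, which amounts to studying \eqref{disp} and (S2), and we do not treat the marginal states of Remark \ref{rem:marg}. Vanishing densities, solutions with shocks and the correct macroscopic description at large noise are also open.

\section{Appendix: proofs}\label{sec:app}

Except in Sections \ref{app:hom} and \ref{app:approx}, we use microscopic units. Time is $\tau$, the factor $\e$ disappears from \eqref{S}, and $x$ ranges over a square torus $\Omega$ of side at least $2\pi$. For Theorem \ref{thm:main} the side is $2\pi/\e$. Constants do not depend on $\Omega$. We write $\|\cdot\|_n$ for the norm of $H^n(\Omega\times\T)$, and $\|\cdot\|$ for the unweighted $L^2$ norm in all variables, time included.

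\subsection{Energy estimates}\label{app:energy}

Given $\vartheta$ and $u=(u_+,u_-)$, set $\phi=\theta-\vartheta$ and
\[
U=(\partial_{x,\theta}^\beta u)_{|\beta|\le n},\qquad\cN^2=\|U\|_0^2+\|\cos\phi\,\partial_\theta U\|_0^2.
\]

\begin{lemma}\label{lem:energy}
Let $n\ge4$. Let $\vartheta$ and $u$ be smooth, with $v(\vartheta)$ bounded by $C_0$ in $W^{n,\infty}(\Omega)+H^n(\Omega)$ and
\begin{equation}\label{H1}
\|(\partial_\tau\pm v\cdot\nabla-Q_\vartheta)u_\pm\|_n\le C_0\|u\|_n+q(\tau).
\end{equation}

(i) We have $\frac d{d\tau}\|u\|_n^2\le C(\|u\|_n^2+q^2)$ and $\|(\partial_\tau\pm v\cdot\nabla)U_\pm\|_{L^2_xH^{-1}_\theta}\le C(\cN+q)$.

(ii) If $|\partial_\tau\vartheta|+|\nabla\vartheta|\le1/2$, there is a functional $E$ with $\|u\|_n^2\le E\le3\|u\|_n^2$ and
\[
\frac{dE}{d\tau}+c\,\cN^2\le C_1\|\Pi U\|_0^2+Cq^2.
\]
Here $\Pi$ projects onto the Fourier modes $e^{il\theta}$ with $|l|\le l_0$.

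The constants and $l_0$ depend only on $n,\kappa,C_0$. For functions independent of $x$, any $n\ge1$ is allowed.
\end{lemma}

\begin{proof}
Let $a=D\cos^2\phi$. The commutator $[\partial^\beta,Q_\vartheta]u$ contains the terms $(\partial_ia)\partial_\theta^2\partial^{\beta-e_i}u$, which are bounded by $C|\cos\phi\,\partial_\theta U|$. Every other term is a derivative of a coefficient times a derivative of $u$, each of order at most $n$, with total order at most $n+2$. Since $n-2>3/2$, such a product is bounded in $L^2$ by $C\|u\|_n$. The same bound holds for $[\partial^\beta,v\cdot\nabla]u$. Hence
\[
(\partial_\tau\pm v\cdot\nabla)U_\pm=Q_\vartheta U_\pm+O_{L^2}(\cN+q),
\]
which gives the second claim of (i).

For $A\ge0$, let $m(\phi)=2-\tanh(A\cos\phi)$ and $E=\int m|U|^2$. Then $1\le m\le3$ and $|m'\cos\phi|\le1$. Integration by parts and Young's inequality give
\[
\frac{dE}{d\tau}+c\|\cos\phi\,\partial_\theta U\|_0^2+\sum_\pm\int m'\big(\sin\phi+(\partial_\tau\pm v\cdot\nabla)\vartheta\big)|U_\pm|^2\le C\big(\|U\|_0^2+q^2\big),
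\]
with $c$ and $C$ independent of $A$. The choice $A=0$ proves (i).

In case (ii), for $A\ge2$, the factor multiplying $|U_\pm|^2$ on the left is at least
\[
\frac{A|\sin\phi|\,(|\sin\phi|-\frac12)}{\cosh^2(A\cos\phi)}\ge\frac A8\big(1-A^2\cos^2\phi\big)-1.
\]
Fixing $A$ large, we obtain $\frac{dE}{d\tau}+c\,\cN^2\le C\|\cos\phi\,U\|_0^2+Cq^2$. Multiplication by $\cos\phi$ shifts Fourier modes by one, so $\|\cos\phi\,U\|_0\le\|\Pi U\|_0+2\cN/l_0$. It remains to take $l_0$ large.
\end{proof}

Estimate (i) is unaffected by an artificial viscosity. The usual vanishing viscosity argument therefore gives local solutions of \eqref{S}. By Moser's product inequality, the $H^n$ estimate for such a solution holds with a constant depending only on $\|f_\pm\|_4$ and $\inf|j_f|$. So a smooth solution continues as long as the former is bounded and the latter stays away from zero. Finally, two solutions satisfy
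\begin{equation}\label{uniq}
\frac d{d\tau}\sum_\pm\|f_\pm-\tilde f_\pm\|_0^2\le C\sum_\pm\|f_\pm-\tilde f_\pm\|_0^2,
\end{equation}
with the same kind of constant, because $|(Q_\vartheta-Q_{\tilde\vartheta})\tilde f_\pm|\le C|\vartheta-\tilde\vartheta|\,\|\tilde f_\pm\|_4$. This gives uniqueness.

\subsection{Bounded frequencies}

Let $(\rho_\pm,\bar\theta)$ be as in Theorem \ref{thm:main}, extended by its initial and final values to all times. In microscopic units its Lipschitz constant is $O(\e)$. For $u(\tau,x,\phi)$ and $\sigma\ge0$, define
\[
(\cP_\sigma u)_\pm=(\sigma+\cD_\pm)u_\pm-(Ku)_\pm,\qquad\cD_\pm=\partial_\tau\pm v(\phi+\bar\theta)\cdot\nabla,
\]
where $K$ is taken at $\rho_\pm(\tau,x)$. Let $\zeta=(\omega,\xi)$ be the frequency dual to $(\tau,x)$, and let $u_{\le L}$ be the part of $u$ with $|\zeta|\le L$.

\begin{lemma}\label{lem:freq}
For $L\ge1$, $0<\sigma\le L$ and real $u\in C_c^\infty$,
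\[
\sigma\|u_{\le L}\|\le C_L\big(\|\cP_\sigma u\|+\e\|u\|\big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth radial cutoff on $\R^4$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Let $\chi_\delta$ be the Fourier multiplier with symbol $\chi((\sigma,\zeta)/\delta)$. If a coefficient $a$ has Lipschitz constant $O(\e)$, then $[\chi_\delta,a]$, $[\chi_\delta,a]\nabla_{\tau,x}$ and $\nabla_{\tau,x}[\chi_\delta,a]$ have norm at most $C_\delta\e$, as one sees on the convolution kernel. We estimate $\chi_\delta u$ for a small $\delta$, and then $(\chi_{2L}-\chi_\delta)u$.

\emph{Low frequencies.} We may assume $\sigma\le2\delta$, since otherwise $\chi_\delta=0$. In this step $C$ is independent of $\delta$, and $\cR=C_\delta(\|\cP_\sigma u\|+\e\|u\|)$ with $C_\delta$ large. Decompose
\[
\chi_\delta u_\pm=\rho_\pm MW^w_\pm+Z_\pm,\qquad\int Z_\pm\,d\phi=0,\qquad\ell(Z)=0.
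\]
Then $K\chi_\delta u=QZ$, and the commutator bounds give
\begin{equation}\label{mm}
\rho_\pm M(\sigma+\cD_\pm)W_\pm^w+(\sigma+\cD_\pm)Z_\pm=QZ_\pm+O_{L^2}(\cR).
\end{equation}
Since $\chi_\delta=\chi_{2\delta}\chi_\delta$, they also give $\|\nabla_{\tau,x}Z\|\le C\delta\|Z\|+\cR$, and likewise for $W$. Put
\[
X=\|\nabla_{\tau,x}W\|+\sigma\|W\|,\qquad Y=\sigma\|W\|+\delta X+\cR.
\]
Apply to \eqref{mm} the bounded operator $\psi\mapsto Q^{-1}(\psi-M\int\psi)$. For small $\delta$ we find
\begin{equation}\label{Zest}
\|Z\|\le C(X+\cR),\qquad\|Z_\pm+\rho_\pm M\Lambda^{-1}\cD_\pm W^w_\pm\|\le CY.
\end{equation}
Next, integrate \eqref{mm} in $\phi$ against $\tilde W^g_\pm$, with $\tilde W$ constant, and sum over the groups. By \eqref{GCI} the term $QZ$ disappears, so $\|\sA(\partial)W\|\le CY$.

Now integrate \eqref{mm} against $W^g_\pm$ in all variables. Because $\sA$ is symmetric, the first term contributes at least $(c\sigma-C\e)\|W\|^2$. In the second term we integrate by parts and use \eqref{Zest}. The result is
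\[
c\sigma\|W\|^2+\int\sB(\partial;W)\le C\big(XY+\cR\|W\|\big).
\]
By (S2) and compactness, $\sB(\zeta;W)+C|\sA(\zeta)W|^2\ge c|\zeta|^2|W|^2$ on the range of the densities. This is the Legendre--Hadamard condition. G\aa rding's inequality in macroscopic units, rescaled, gives
\[
\int\sB(\partial;W)+C\|\sA(\partial)W\|^2\ge c\|\nabla_{\tau,x}W\|^2-C\e^2\|W\|^2.
\]
Combining the last three bounds, we get $\sigma\|W\|^2+X^2\le C(Y^2+\cR\|W\|)$. Moreover $Y^2\le C\delta(\sigma\|W\|^2+X^2)+C\cR^2$. Fixing $\delta$ small, we obtain $\sigma\|W\|^2\le C(\cR^2+\cR\|W\|)$, hence $\sigma\|W\|\le C\cR$. As $\|Z\|\le C(\|W\|+\cR)$, we conclude that $\sigma\|\chi_\delta u\|\le C\cR$.

\emph{Intermediate frequencies.} Let $\cP^y$ be $\cP_\sigma$ with coefficients frozen at $y=(\tau,x)$. By (S1) and the Fredholm alternative, its symbol is invertible on $L^2(\T)^2$ on the support of $\chi_{2L}-\chi_\delta$. By compactness, the inverse and its $\zeta$-derivatives are bounded there, uniformly in $y$ and $\sigma$. Regard $u$ as a function on $\R^3$, periodic in $x$. Then
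\[
(\chi_{2L}-\chi_\delta)u(y)=\int_{\R^3}k_y(y-\tilde y)\,(\cP^yu)(\tilde y)\,d\tilde y,
\]
where the operator valued kernels $k_y$ form a bounded set of Schwartz functions. We have $\cP^y-\cP_\sigma=a_1\cdot\nabla+a_0$, where $a_0,a_1$ are operators on $L^2(\T)^2$ of norm $O(\e|y-\tilde y|)$, and $\nabla a_1=O(\e)$. One integration by parts and Young's convolution inequality give $\|(\chi_{2L}-\chi_\delta)u\|\le C_L(\|\cP_\sigma u\|+\e\|u\|)$. Since $\sigma\le L$, the lemma follows.
\end{proof}

\subsection{The stability estimate}

For $u(\tau,x,\theta)$, write $u^\circ(\tau,x,\phi)=u(\tau,x,\phi+\bar\theta)$.

\begin{proposition}\label{prop:est}
Let $[\tau_1,\tau_2]\subset[0,T_*/\e]$. Let $\vartheta$ and $u$ satisfy the hypotheses of Lemma \ref{lem:energy}(ii) on this interval, with $q$ constant. Assume that $u$ vanishes near $\tau_1$ and that, at each time,
\begin{equation}\label{H2}
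\|\cP_0u^\circ\|_0\le C_0\e\|u\|_n+q.
\end{equation}
Then $\|u(\tau_2)\|_n\le\e^{-k_1}q$ for $\e\le\e_1$. The numbers $k_1,\e_1$ depend only on $C_0$, $n$, $\kappa$ and the macroscopic solution.
\end{proposition}

\begin{proof}
Extend $u$ by zero for $\tau<\tau_1$. Let $\Sigma=\max(C_1,1)$, let $k$ be large and let $\e\le1/k$. Set
\[
d(\tau)=\tau_2-\tau+k/\Sigma,\qquad\sigma(\tau)=k/d(\tau).
\]
Then $ck\e\le\sigma\le\Sigma=\sigma(\tau_2)$ on $[\tau_1,\tau_2]$. Multiply the inequality of Lemma \ref{lem:energy}(ii) by $d^{2k}$ and integrate. The derivative of the weight produces the term $2\sigma d^{2k}E$, which absorbs $C_1d^{2k}\|\Pi U\|_0^2$ where $\sigma\ge\Sigma/2$. Thus
\begin{equation}\label{weighted}
(d^{2k}E)(\tau_2)+c\int d^{2k}\cN^2\le C_1\int_{\{\sigma\le\Sigma/2\}}d^{2k}\|\Pi U\|_0^2+C\int d^{2k}q^2,
\end{equation}
where all integrals are restricted to $[\tau_1,\tau_2]$.

Take $\psi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\psi(\cdot-j)^2=1$. Let $\psi_j=\psi(\sqrt k\log d-j)$ and $\sigma_j=ke^{-j/\sqrt k}$. On the support $J_j$ of $\psi_j$,
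\[
|\sigma-\sigma_j|+|\partial_\tau\psi_j|\le Ck^{-1/2}\sigma_j.
\]
We keep only the $j$ for which $J_j$ meets $[\tau_1,\tau_2]\cap\{\sigma\le\Sigma/2\}$. For these, $J_j$ lies to the left of $\tau_2$ and $ck\e\le\sigma_j\le\Sigma$. Put $u_j=\psi_jd^ku$ and $U_j=\psi_jd^kU$. Let $\cN_j$ and $q_j$ be the norms of $d^k\cN$ and $d^kq$ in $L^2(J_j\cap[\tau_1,\tau_2])$.

We have $\cP_{\sigma_j}u_j^\circ=\psi_jd^k\cP_0u^\circ+\big(\partial_\tau\psi_j+(\sigma_j-\sigma)\psi_j\big)d^ku^\circ$. So by \eqref{H2},
\[
\|\cP_{\sigma_j}u_j^\circ\|+\e\|u_j\|\le Ck^{-1/2}\sigma_j\cN_j+q_j.
\]
Let $L\ge\Sigma$ and apply Lemma \ref{lem:freq} with $2L$. The angular Fourier coefficients of $u_j$ and $u_j^\circ$ differ by factors $e^{il\bar\theta}$, which commute with smooth frequency cutoffs up to $O(\e)$. Therefore
\[
\|(\Pi U_j)_{\le L}\|\le C_L\big(k^{-1/2}\cN_j+\e^{-1}q_j\big).
\]

For $|\zeta|>L$ we use the averaging argument of \cite{DL}. By Lemma \ref{lem:energy}(i), $S_j=(\partial_\tau\pm v\cdot\nabla)U_j$ has norm at most $C(\cN_j+q_j)$ in $L^2_{\tau,x}H^{-1}_\theta$. The set of $\theta$ where $|\omega\pm\xi\cdot v|\le\eta|\zeta|$ has measure $O(\sqrt\eta)$. Cut it out smoothly, and divide by the symbol on the rest. For the Fourier transforms in $(\tau,x)$ this gives
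\[
\|\Pi\hat U_j(\zeta)\|_{L^2_\theta}\le C\eta^{1/4}\|\hat U_j(\zeta)\|_{L^2_\theta}+C\eta^{-2}|\zeta|^{-1}\|\hat S_j(\zeta)\|_{H^{-1}_\theta}.
\]
We choose $\eta=|\zeta|^{-4/9}$. Altogether,
\[
\|\Pi U_j\|\le\big(CL^{-1/9}+C_Lk^{-1/2}\big)\cN_j+C_L\e^{-1}q_j,
\]
with $C$ and $C_L$ independent of $k$. Square this and sum over $j$. Choosing first $L$ and then $k$ large, we absorb the terms in $\cN_j$ into the left-hand side of \eqref{weighted}. What remains is $E(\tau_2)\le C\e^{-2}\int d^{2k}q^2\le C_k\e^{-2k-3}q^2$.
\end{proof}

\subsection{The homogeneous problem}\label{app:hom}

Here $x\in\T^2$, and $(\rho_+,\rho_-)(x)$ is strictly stable. On the space
\[
\mathcal X=\Big\{G\in L^2(\T)^2:\int G_\pm=0,\ \ell(G)=0\Big\}
\]
define $(K_0G)_\pm=QG_\pm+\ell(QG)\rho_\pm M'$. Note that $\ell(QG)$ and $\ell(G')$ are bounded functionals on $L^2$.

Suppose $K_0G=\lambda G$ with $G\ne0$ and $\Re\lambda\ge0$. Then $QG\neq0$ and $K(QG)=\lambda QG$, so $\lambda=0$ by (S1). Testing $K_0G=0$ with $g$ and using \eqref{GCI} gives $\ell(QG)=0$. Hence $QG=0$, a contradiction. As $e^{\tau K_0}$ is compact for $\tau>0$, it decays exponentially on $\mathcal X$. The decay is uniform in $x$, because it persists under small bounded perturbations.

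Now let $m\ge1$, and let $G(\tau)\in\mathcal X$ be smooth and satisfy, for $\tau\ge\tau_0$,
\[
\partial_\tau G=K_0G+bG'+R,\qquad|b|\le\eta,\qquad\|R\|_{H^m}\le\eta\|G\|_{H^m}+qe^{-c(\tau-\tau_0)}.
\]
If $\eta$ and $c$ are small, depending on $m$, we claim that
\begin{equation}\label{decay}
\|G(\tau)\|_{H^m}\le C\big(\|G(\tau_0)\|_{H^m}+q\big)e^{-c(\tau-\tau_0)}.
\end{equation}
Let $\Gamma_i$ be the supremum of $e^{c(\tau-\tau_0)}\|G\|_{H^i}$ over a bounded interval starting at $\tau_0$. Lemma \ref{lem:energy}(ii), with $\partial_\tau\vartheta=b$, gives $\Gamma_m\le C(\|G(\tau_0)\|_{H^m}+\Gamma_0+q)$. Duhamel's formula gives $\Gamma_0\le C(\|G(\tau_0)\|_{L^2}+\eta\Gamma_m+q)$. These two bounds prove \eqref{decay}.

Call a smooth function of $(\tau,x,\phi)$ \emph{transient} if each of its derivatives decays exponentially as $\tau\to\infty$, uniformly in $(x,\phi)$. Let $\cC_k$ be the space of sums of a transient function and a polynomial in $\tau$ of degree at most $k$ with smooth coefficients.

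\begin{lemma}\label{lem:layer}
Let $(\hat F_0,\hat\vartheta_0)$ solve \eqref{hom} with a relaxing datum, and let $b=\partial_\tau\hat\vartheta_0$.

(i) The functions $\hat F_{0,\pm}-\rho_\pm M$ and $b$ are transient.

(ii) Let $k\ge1$ and $r\in\cC_{k-1}$. For smooth data satisfying the constraint, the solution $(F,\vartheta)$ of
\begin{equation}\label{lin}
\partial_\tau F-QF-bF'-(\partial_\tau\vartheta)\hat F_0'=r,\qquad\ell(F)=0
\end{equation}
belongs to $\cC_k$.
\end{lemma}

\begin{proof}
(i) The function $G_\pm=\hat F_{0,\pm}-\rho_\pm M$ tends to zero in $\mathcal X$. It satisfies $\partial_\tau G=K_0G+bG'+(b-\ell(QG))\rho_\pm M'$, and $b=\ell(QG)+O(\|G\|_{L^2}^2)$. So \eqref{decay} applies for each $m$, with $\tau_0$ large. Each $x$-derivative $\tilde G$ of $G$ solves an equation of the form
\begin{equation}\label{pert}
\partial_\tau\tilde G=K_0\tilde G+b\tilde G'+B\tilde G+\tilde r.
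\end{equation}
Here $B(\tau)$ decays exponentially as an operator from $L^2$ to each $H^m$. The source $\tilde r$ involves only $x$-derivatives of $G$ of lower order and vanishes with them. Induction and \eqref{decay} give exponential decay of $\tilde G$. Time derivatives are read from the equation.

(ii) The constraint gives $\partial_\tau\vartheta=-\ell(QF+bF'+r)/\ell(\hat F_0')$, and $\ell(\hat F_0')+1$ is transient. The resulting linear equation for $F$ is globally solvable by Lemma \ref{lem:energy}(i). The masses satisfy $\partial_\tau\int F_\pm=\int r_\pm$, so they lie in $\cC_k$. The function $\tilde G=F-M\int F$ solves an equation \eqref{pert}, where $B$ has a transient kernel and $\tilde r\in\cC_{k-1}$. The polynomial part $p$ of $\tilde r$ takes values in $\mathcal X$. Add to $\tilde G$ the polynomial $\sum_{i\ge0}K_0^{-i-1}\partial_\tau^ip$, whose coefficients are smooth by hypoellipticity. The sum solves \eqref{pert} with a transient source, so it is transient as in (i). Hence $\tilde G$ and $\partial_\tau\vartheta$ lie in $\cC_{k-1}$.
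\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:relax}]
Part (i) follows from Lemma \ref{lem:layer}(i). Part (ii) follows from \eqref{decay} with $m=1$ and $q=0$, by a continuity argument.

For (iii), let $F=(F_++F_-)/\rho$, $S=\int\cos2\phi\,F$ and $m=\int(1-\cos\phi)F$. Below, $C$ is absolute and $D$ is small. As long as $|b|<1$, Lemma \ref{lem:supp} shows that $F$ is a probability density on $I$. Since $\int sF=0$, we have $b=-\int aF/(2S)$, where
\[
a=\Lambda s-s=-2\sin\phi\,(1-\cos\phi)(1+2\cos\phi)+D(8\cos^2\phi-2)s.
\]
On $I$ we have $|a|\le3\sin^2\phi+CD$. So $|b|\le(3(1-S)+CD)/(4S)\le0.95$ while $S\ge0.45$. Using $\int sF=0$ again,
\begin{align*}
\partial_\tau S&=4\int\sin^2\phi\cos\phi\,F+O(D)\ge-CD,\\
\partial_\tau m&=-\int\sin^2\phi\,F-b\int\sin\phi\,(1-\cos\phi)F+O(D)\le-\frac m{20}+CD.
\end{align*}
Thus $m\le e^{-\tau/20}+CD$ and $S\ge\max(\frac12-CD\tau,\,1-4m)>0.45$. By continuity, these bounds hold for all $\tau$ and the solution is global.

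Let $P=\int_{-\pi/2}^\phi(F-M)$, so that $\partial_\tau P=\sin\phi\,P'+D\cos^2\phi\,P''+bF$. The weight $p=1-\cos\phi+\sqrt D$ satisfies $(p\sin\phi)'\ge p/2$ and $D(p\cos^2\phi)''\le p/4$ on $I$. Hence
\[
\frac d{d\tau}\int|P|p\le-\frac14\int|P|p+|b|\big(m+\sqrt D\big).
\]
Since $|a'|\le Cp$, we have $|b|=|\int a'P|/(2S)\le C\int|P|p$. So $\int|P|p$ and $b$ decay exponentially, uniformly in $x$. The same inequality for $F_\pm/\rho_\pm$ shows that the primitive of $F_\pm-\rho_\pm M$ tends to zero in $L^1$. Finally, Lemma \ref{lem:energy} bounds $F_\pm$ in $H^1$ uniformly in time, because its Fourier coefficients are bounded by its mass. Convergence in $L^2$ follows by interpolation.
\end{proof}

\subsection{Approximate solutions}\label{app:approx}

We construct approximate solutions of \eqref{Mov}, with $x\in\T^2$.

\emph{Outer expansion.} Insert $F=\sum\e^kF_k(t)$ and $\vartheta=\sum\e^k\vartheta_k(t)$, with $F_{0,\pm}=\rho_\pm M$ and $\vartheta_0=\bar\theta$. Let $S_k$ be the coefficient of $\e^k$ in $\cD F-(\cD\vartheta)F'$. We need $QF_{k+1}=S_k$ and $\ell(F_{k+1})=0$. By Lemma \ref{lem:Q} and \eqref{GCI}, this is solvable if and only if
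\[
\sum_\pm\int W_\pm^gS_{k,\pm}\,d\phi=0\quad\text{for all }W\in\R^3.
\]
The solution is smooth, and it is determined by its masses $\rho_{k+1,\pm}$. For $k=0$ the condition is \eqref{SOH}. For $k\ge1$ it is a linear system for $(\rho_{k,+}/\rho_+,\rho_{k,-}/\rho_-,\vartheta_k)$, with principal part $\sA(\partial)$ and a known source. So all terms exist on $[0,T_*]$, once the initial values of $\rho_{k,\pm}$ and $\vartheta_k$ are chosen. These values also determine the Taylor series of all terms at $t=0$.

\emph{Inner expansion.} With $\tau=t/\e$, \eqref{Mov} reads
\begin{equation}\label{inner}
\partial_\tau F-QF-(\partial_\tau\vartheta)F'=\mp\e\,v(\phi+\vartheta)\cdot(\nabla F-F'\nabla\vartheta),\qquad\ell(F)=0.
\end{equation}
Insert $(F,\vartheta)=\sum\e^k(\hat F_k,\hat\vartheta_k)(\tau)$. At order $0$ we take the data given by $f_{\rm in}$. At order $1$ we take $\e^{-1}$ times the difference between the data given by $f^\e_{\rm in}$ and by $f_{\rm in}$. This quotient is bounded in $C^\infty$ and is treated as a parameter. At higher orders the data are zero.

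Order $0$ is \eqref{hom}. Order $k\ge1$ is \eqref{lin}, with a source built from earlier terms. By Lemma \ref{lem:layer} and induction, the source lies in $\cC_{k-1}$, and $(\hat F_k,\hat\vartheta_k)=P_k+R_k$ with $P_k$ a polynomial of degree at most $k$ and $R_k$ transient.

\emph{Matching.} The splitting into polynomial and transient parts is unique and respects the operations in \eqref{inner}. Hence $\sum\e^kP_k(t/\e)$ is a formal power series in $(t,\e)$ which solves \eqref{Mov}. Choose the initial values of $\rho_{k,\pm},\vartheta_k$ to be those of $P_k(0)$. By uniqueness, this series is then the Taylor series of the outer expansion. Define
\[
(F^a,\vartheta^a)=\sum_{k=0}^{2N}\e^k\big[(F_k,\vartheta_k)(\e\tau)+R_k(\tau)\big].
\]
It takes exactly the data given by $f^\e_{\rm in}$, and $\ell(F^a)=0$.

For $\tau\le\e^{-1/2}$, it differs from the truncated inner expansion by $O((\e+\e\tau)^{2N+1})$, and the residual of the latter has the same size. For $\tau\ge\e^{-1/2}$, it differs from the truncated outer expansion by $O(\e^\infty)$. These bounds also hold for derivatives in $(x,\phi)$ and for one derivative in $\tau$. So $(F^a,\vartheta^a)$ solves \eqref{inner} on $[0,T_*/\e]$ up to $O(\e^N)$ in every $C^m(\T^2\times\T)$.

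Set $f^a_\pm=F^a_\pm(\theta-\vartheta^a)$. For small $\e$ we have $|j_{f^a}|\ge c$, and $\vartheta^a$ is the mean direction of $f^a$. The terms with $k\ge2$ sum to $O(\e^2)$. Hence, once $\e$ is small depending on $N$, the bounds on $f^a$ used below are independent of $N$.

\subsection{Proof of Theorem \ref{thm:main}}\label{app:end}

We return to microscopic units. For small $\e$, the residual of $f^a$ in \eqref{S} has norm at most $\e^{N-2}$ in $H^n(\Omega\times\T)$. Let $(f_\pm,\vartheta)$ be the local solution of \eqref{S} with the same data. Set $u=f-f^a$ and $\alpha=\vartheta-\vartheta^a$. We work on the largest interval in $[0,T_*/\e]$, starting at $0$, on which $\|u\|_n\le\e$. There $\|\alpha\|_{H^n}\le C\|u\|_n$ and
\begin{equation}\label{rem}
(\partial_\tau\pm v\cdot\nabla-Q_\vartheta)u_\pm=(Q_\vartheta-Q_{\vartheta^a})f^a_\pm-\text{residual}.
\end{equation}
So \eqref{H1} holds with $q=\e^{N-2}$. Equation \eqref{rem} also gives $\|\partial_\tau u\|_{n-2}\le C\e$. By Sobolev embedding,
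\begin{equation}\label{speed}
|\partial_\tau\vartheta|+|\nabla\vartheta|\le|\partial_\tau\hat\vartheta_0|+C\e<1.
\end{equation}

Choose $\tau_1=C\log(1/\e)$ so that, for $\tau\ge\tau_1$, the transient $R_0$ and its derivatives of order at most $n+2$ are $O(\e)$. By Lemma \ref{lem:energy}(i) and Gronwall's lemma, $\|u\|_n\le\e^{N-k_0}$ for $\tau\le\tau_1+1$, with $k_0\ge2$ independent of $N$.

For $\tau\ge\tau_1$, the left-hand side of \eqref{speed} is $O(\e)$. So are $\vartheta-\bar\theta$, $\vartheta^a-\bar\theta$, and $f_\pm^a-\rho_\pm M(\cdot-\bar\theta)$ in $C^2(\T)$. Taylor expansion then gives, with errors $O(\e\|u\|_2)$ in $L^2$,
\[
\alpha\simeq\ell(u^\circ),\qquad(Q_\vartheta u)^\circ\simeq Qu^\circ,\qquad\big((Q_\vartheta-Q_{\vartheta^a})f^a_\pm\big)^\circ\simeq\alpha\rho_\pm QM'.
\]
The rotation by $\bar\theta$ adds the term $(\cD_\pm\bar\theta)\partial_\phi u_\pm^\circ$, which has the same size as these errors. Thus \eqref{H2} holds, with $C_0$ independent of $N$.

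Multiply $u$ by a function of $\tau$ which vanishes near $\tau_1$ and equals $1$ after $\tau_1+1$. The product satisfies the hypotheses of Proposition \ref{prop:est} with $q=C\e^{N-k_0}$. Hence $\|u\|_n\le C\e^{N-k_0-k_1}$ on our whole interval. Since $k_0$ and $k_1$ do not depend on $N$, we can fix $N$ so that $\|u\|_n\le\e^{n+2}$. Therefore the interval is all of $[0,T_*/\e]$, and $u=O(\e^2)$ in the macroscopic $H^n$ norm.

By \eqref{speed} and Lemma \ref{lem:supp}, we have obtained an admissible solution of \eqref{K}. It is unique by \eqref{uniq}. The form of $f^a$ gives \eqref{rate}, and $R_0=0$ if $f_{\rm in}=\bar f(0)$.

It remains to prove optimality. Let $f_{\rm in}^\e=f_{\rm in}$ and $t>0$. Then $\e^{-1}\big(f_\pm-\rho_\pm M(\cdot-\bar\theta)\big)$ converges to $(F_1-\vartheta_1F_0')_\pm(\cdot-\bar\theta)$. These limits are supported in $\{\cos(\theta-\bar\theta)\ge0\}$, so the two groups cannot cancel in $f^\e$. Suppose that both vanish. Applying $\ell$ gives $\vartheta_1=0$, so $F_1=0$ and $S_0=0$. This means that $\cD_\pm\rho_\pm+\rho_\pm w\,\cD_\pm\bar\theta=0$ on $I$. As $w$ has double poles at $\pm\pi/2$, the first degree trigonometric polynomial $\cD_\pm\bar\theta$ has two double zeros, so it vanishes. Then $\nabla\bar\theta=\nabla\rho_\pm=0$ at time $t$. \qed

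\subsection{Proof of Theorem \ref{thm:fail}}\label{app:fail}

We follow the scheme of \cite{Grenier}. The supremum $\sigma_*$ of $\Re\lambda$ over all modes is finite, by the $L^2$ energy estimate. Isolated eigenvalues depend continuously on $\xi$. So there is a mode $(\lambda,\xi)$ with $\xi\in\mathbb Q^2$ and $\sigma:=\Re\lambda>\sigma_*/2$. Let $u_{10}$ be its eigenfunction. Let $\Omega$ have side $2\pi L$, where $L\in\mathbb N$ and $L\xi\in\mathbb Z^2$. If $\kappa\le\kappa_0$, we consider only modes with $\xi=0$, as Proposition \ref{prop:unstable} allows, and everything below is independent of $x$.

Put $Z=e^{\lambda\tau+i\xi\cdot x}$ and seek
\[
f^a_\pm=\rho_\pm M+\sum_{1\le j+k\le N}Z^j\bar Z^ku_{jk,\pm}(\theta),\qquad u_{kj}=\overline{u_{jk}}.
\]
Expand \eqref{S} in powers of $Z$ and $\bar Z$. For $j+k\ge2$, we find that $\big(j\lambda+k\bar\lambda\pm i(j-k)\xi\cdot v-K\big)u_{jk}$ must equal a smooth function determined by earlier terms. Since $(j+k)\sigma>\sigma_*$, this equation has a unique smooth solution. The residual of $f^a$ is $O(e^{(N+1)\sigma\tau})$ as $\tau\to-\infty$.

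Fix $n\ge4$. For very negative $\tau$, $f_\pm^a$ is close to $\rho_\pm M$ in $C^{n+2}$. So Lemma \ref{lem:energy}(i) applies to \eqref{rem} with a constant independent of $N$, as long as $\|u\|_n$ is small. Take $N\sigma$ larger than this constant and than the one in \eqref{uniq}. By Gronwall's lemma, the solutions of \eqref{S} which equal $f^a$ at time $-m$ exist up to a time $\tau_*$ independent of $m$. They satisfy
\begin{equation}\label{ancient}
\|f-f^a\|_n\le Ce^{(N+1)\sigma\tau}.
\end{equation}
Letting $m\to\infty$ gives a solution on $(-\infty,\tau_*]$ with the same bound. The solution built with larger $n$ and $N$ agrees with the one built for $n=4$ near $-\infty$, by \eqref{uniq} and \eqref{ancient}. So the latter is smooth, and $f_\pm-\rho_\pm M=O(e^{\sigma\tau})$ in every $C^k$.

Decrease $\tau_*$ so that $|\partial_\tau\vartheta|+|\nabla\vartheta|\le1$. The two nonincreasing quantities of Lemma \ref{lem:supp} tend to zero at $-\infty$, so they vanish. We thus have an admissible solution $f$ of \eqref{K} with $\e=1$.

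Moreover $Q_\vartheta f_\pm=2\Re\big(Z(Ku_{10})_\pm\big)+O(|Z|^2)$, and $Ku_{10}\ne0$ by the mode equation. So $\tau_*$ can be chosen such that $f(\tau_*)$ is not a local equilibrium. The set of equilibria is closed in $L^1(\T)$. Hence the distance from $f(\tau_*,x,\cdot)$ to this set has a positive integral over $\Omega$. For $\e=1/(mL)$ with $m\in\mathbb N$, the functions
\[
f^\e(t,x,\theta)=f\Big(\tau_*+\frac{t-t_0}\e,\frac x\e,\theta\Big)
\]
have all the stated properties, with any $c<\sigma$. \qed

\end{document}
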